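\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Loss-tolerant Heisenberg-limited interferometry for interacting atoms in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce an interferometer that measures the on-site interaction strength of lattice bosons with an uncertainty proportional to $M^{-1}\bar n^{-2}$, for $M$ sites and $\bar n$ atoms per site. Quadrature interferometry gives $M^{-1/2}\bar n^{-3/2}$. The scheme uses a Mott insulator in double wells, one collective nondemolition measurement, and atom counting. Hong-Ou-Mandel interference makes every ideal count even, so that a single lost atom per double well can be restored in the data analysis. The cost of a small loss probability $\eta$ before or after the interaction is then proportional to $\eta$, whereas it is at least of order $\sqrt\eta$ for condensate probes, however strongly squeezed. Heisenberg scaling survives the loss of order $\sqrt M$ atoms. We prove that the dependence on $M$, $\bar n$, and $\eta$ is optimal up to a constant among all probes with at most $2\bar n$ atoms per site. For two atoms per double well and detection loss, the constant is also optimal as $M\to\infty$. In a null measurement with continuous loss and no active error correction, the optimal scaling is $M^{-3/4}\bar n^{-3/2}$, and the interferometer attains it.
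\end{abstract}
\maketitle

\section{Introduction}

The collapse and revival of matter waves in a deep optical lattice \cite{Greiner,Will} is set by the on-site interaction strength $U$, which makes it a natural setting for interaction-based quantum metrology \cite{Boixo07,Boixo08,Napolitano}. Tiesinga and Johnson \cite{TJ} showed that quadrature measurements on a coherent state determine $U$ with an uncertainty proportional to $M^{-1/2}\bar n^{-3/2}$, where $M$ is the number of sites and $\bar n$ the filling. They asked whether $\bar n^{-2}$ can be reached. Their method was later extended to three-body interactions \cite{Mahmud}. Rey, Jiang, and Lukin \cite{Rey} had obtained $N^{-2}$ scaling with squeezed states of a collective spin of $N$ atoms, and proposed a lattice version with an effective coupling reduced by $1/N$. Heisenberg scaling in evolution time is also known \cite{Li}.

Entanglement-based gains are usually fragile. If each atom is lost with a small probability $\eta$, the uncertainty of an ordinary phase is at least of order $\sqrt{\eta/N}$ \cite{Escher}, so that Heisenberg scaling ends once a few atoms are lost. Related limits hold for nonlinear metrology with one or two modes \cite{Zwierz,DCS,Czajkowski}. A Kerr coupling can be protected from loss by rapidly repeated, active error correction \cite{Zhou}. Our goal is a lattice interferometer with the best possible scaling in $M$ and $\bar n$ that tolerates loss without such correction.

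In this paper, we construct such an interferometer and solve its dynamics. For a hold time $t$, and loss $\eta\le1/4$ outside the hold, it measures $\phi=Ut/\hbar$ with uncertainty
\begin{equation}
\delta\phi\asymp\frac{1}{M\bar n^{2}}+\frac{\eta}{\bar n\sqrt{M(1+\bar n\eta)}}\,,
\label{main}
\end{equation}
where $\asymp$ denotes equality up to factors bounded independently of $M$, $\bar n$, and $\eta$. We prove that no probe with the same atom number and maximum site occupation does better. For $\bar n\eta\ll1$ the second term is linear in $\eta$, and we prove that this behavior is out of reach for probes built from a few extended orbitals, such as squeezed or twin-Fock condensates. As a second application, we show that null measurements of $U$ under continuous loss have optimal scaling $M^{-3/4}$.

The ingredients are known separately. We use squeezing by quantum nondemolition (QND) measurement \cite{Kuzmich}, the even counts of many-particle Hong-Ou-Mandel interference \cite{Campos,Daley,Islam}, and number parity as a flag for loss \cite{Chuang,Michael}. Classical processing of error syndromes has been studied for qubit sensors \cite{Sahu,Ortiz}. Our bounds apply the purification method of Refs.~\cite{Escher,Zwierz}. To our knowledge, the interferometer, the optimal law in Eq.~(\ref{main}), and the separation from condensate probes are new.

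We begin with the technique and its implementation. We then derive the signal and its fluctuations, and finally compare the resulting precision with the quantum limits.

\section{Interferometry technique}

The $M$ sites are grouped into isolated double wells $j=1,\dots,M/2$, with annihilation operators $a_{Lj}$ and $a_{Rj}$. The symmetric and antisymmetric orbitals are $c_j=(a_{Lj}+a_{Rj})/\sqrt2$ and $d_j=(a_{Lj}-a_{Rj})/\sqrt2$. We define
\begin{equation}
X=\sum_jX_j,\qquad X_j=\tfrac12(c_j^\dagger c_j-d_j^\dagger d_j),
\end{equation}
and drop the index $j$ when only one double well is involved.

The initial state is a Mott insulator with integer filling $\bar n\ge1$ and $N=M\bar n$ atoms. Each double well is in the state
\begin{equation}
|\bar n,\bar n\rangle\propto(c^{\dagger2}-d^{\dagger2})^{\bar n}|0\rangle ,
\end{equation}
so both orbitals contain an even number of atoms. With interactions turned off, a tunneling pulse produces $|\vartheta\rangle=e^{i\vartheta X}|\text{Mott}\rangle$. We choose $\vartheta=\pi/4$.

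Next, $X$ is measured nondestructively with resolution $\sigma$. The outcome $y$ corresponds to the Kraus operator
\begin{equation}
K_y=(2\pi\sigma^2)^{-1/4}e^{-(y-X)^2/(4\sigma^2)}.
\end{equation}
This step entangles the double wells. Every outcome is kept, and no feedback is applied.

The atoms are then held without tunneling and evolve under $H=UG$, where $G=\frac12\sum_ia_i^{\dagger2}a_i^2$ and $i$ runs over all sites. The contribution of one double well is
\begin{align}
G_j={}&\tfrac14(c^{\dagger2}d^2+d^{\dagger2}c^2)\nonumber\\
&+\tfrac14(c^{\dagger2}c^2+d^{\dagger2}d^2)+c^\dagger c\,d^\dagger d .
\label{Gj}
\end{align}
The interaction moves atoms between the orbitals only in pairs. Hence none of the operations so far changes the parity of any orbital. Since $G$ has integer eigenvalues, the hold acts as the identity at the revivals $\phi=2\pi\nu$, $\nu=0,1,\dots$, and we operate near one of them.

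Finally, a beam splitter maps $c_j$ and $d_j$ onto the two sites, and the atoms are counted, with results $k_{cj}$ and $k_{dj}$. We assume that between the QND measurement and the end of detection each atom is lost independently, with total probability $\eta=1-\tau$. Such loss commutes with the beam splitters. The signal is $D=\hat X-y$, where
\begin{align}
\hat X&=\tfrac12\sum_j[f(k_{cj})-f(k_{dj})],\\
f(k)&=\frac k\tau+\frac\lambda2\left[1-\left(1-\frac2\tau\right)^{k}\right],
\label{f}
\end{align}
and the weight $\lambda$ is chosen below. For $\lambda=1$ and $\eta\to0$, the function $f$ rounds an odd count up to the next even number. An error then requires two losses from the same orbital.

\section{Implementations}

Interactions can be switched with a Feshbach resonance, as in Ref.~\cite{TJ}. The beam splitters are sequences of tunneling and tilt pulses in a superlattice, which have been demonstrated with site-resolved readout \cite{Islam,Impertro}. Atoms must be spread out before imaging \cite{Preiss}, since light-assisted collisions would remove them in pairs. For $\lambda=0$ only the two total populations are needed.

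After a beam splitter, $X$ becomes half the population difference of two sublattices. A cavity mode can measure this difference dispersively \cite{Mekhov}, after which the beam splitter is undone. Cavity measurements have reached single-atom resolution in small ensembles \cite{Zhang} and resolution far below shot noise in large ones \cite{Hosten}. Our formulas hold for every $\sigma$, while Heisenberg scaling requires $\sigma$ of order one.

Static potentials during the hold can be removed exactly. They add terms proportional to $a_L^\dagger a_L-a_R^\dagger a_R$, apart from conserved ones. Swapping the two sites halfway through the hold reverses these terms and commutes with $G$ and with the counted populations.

Two limitations should be noted. Vacancies that predate the QND measurement are not protected by parity, and must be rare or located beforehand. Also, we treat loss during the hold only at $U=0$, because for $U\neq0$ a loss at an unknown time randomizes the phase of the affected double well. Pulse errors and spontaneous emission are not included.

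\section{Nonequilibrium dynamics}

We first obtain the signal at a revival. We assume either that no loss occurs during the hold or that $U=0$. In both cases the unperturbed evolution consists of loss alone.

Write $x=\eta/\tau$. If an orbital initially contains an even number $m$ of atoms, its count $k$ is binomial, with $\langle z^k\rangle=(\eta+\tau z)^m$. For $z=1-2/\tau$ this gives $\langle z^k\rangle=1$, $\langle z^{2k}\rangle=(1+4x)^m$, and ${\rm Cov}(k,z^k)=2m\eta$. Therefore $\langle f\rangle=m$ for every $\lambda$, and
\begin{equation}
{\rm Var}f=mx(1-2\lambda)+\tfrac14\lambda^2[(1+4x)^m-1].
\label{varf}
\end{equation}
The two orbitals of a double well have $m_c+m_d=2\bar n$. As $(A^{m_c}-1)+(A^{m_d}-1)\le A^{2\bar n}-1$ for $A\ge1$, the sum of their variances is at most Eq.~(\ref{varf}) evaluated at $m=2\bar n$. We minimize this expression by choosing
\begin{equation}
\lambda=\frac{8\bar nx}{(1+4x)^{2\bar n}-1}\le1 .
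\end{equation}
Each double well then adds to $\hat X$ a variance of at most
\begin{equation}
v=\tfrac12\bar nx(1-\lambda)\le\tfrac12\bar nx\min(1,4\bar nx).
\label{v}
\end{equation}
The inequality follows from $\lambda\ge u/(e^u-1)\ge1-u/2$ with $u=8\bar nx$. For $\bar n=1$ the variance equals $v=\eta^2/(1-\eta^2)$.

For given orbital occupations, $y$ and $\hat X$ are independent and both have mean $X$. Thus, at a revival,
\begin{equation}
\langle D\rangle=0,\qquad {\rm Var}D\le\sigma^2+Mv/2 .
\label{noise}
\end{equation}

To find the slope of the signal, let $\tau_1$ be the probability of surviving up to a given instant of the hold, and let $\mu=1-2/\tau_1$. Propagating $\hat X$ back to that instant replaces $\tau$ by $\tau_1$ in Eq.~(\ref{f}). One double well therefore contributes the operator $\hat X_j=X_j/\tau_1-\frac\lambda4(\mu^{c^\dagger c}-\mu^{d^\dagger d})$. Only the first line of Eq.~(\ref{Gj}) fails to commute with it, and
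\begin{align}
[c^{\dagger2}d^2,\hat X_j]=c^{\dagger2}\Big[&\frac\lambda4(\mu^2-1)(\mu^{c^\dagger c}+\mu^{d^\dagger d})\nonumber\\
&-\frac2{\tau_1}\Big]d^2 .
\end{align}
The earlier loss multiplies each field operator in a normally ordered product by $\sqrt{\tau_1}$. This yields an overall factor $\tau_1^2$ and replaces $\mu^{c^\dagger c}$ and $\mu^{d^\dagger d}$ by the corresponding parities, which equal one. Using $\mu^2-1=4(1-\tau_1)/\tau_1^2$, the commutator reduces to $-2[\tau_1-\lambda(1-\tau_1)]c^{\dagger2}d^2$.

First-order perturbation theory averages this result over the hold. With $\bar\tau$ the time average of $\tau_1$, we obtain
\begin{align}
\partial_\phi\langle\hat X_j\rangle&=\kappa\,{\rm Im}\langle c^{\dagger2}d^2\rangle,\\
\kappa&=1-(1+\lambda)(1-\bar\tau)\ge1-2\eta,
\end{align}
where the expectation value is taken just after the QND measurement, averaged over $y$. If all loss follows the hold, $\kappa=1$.

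From $2c^\dagger d=a_L^\dagger a_L-a_R^\dagger a_R+a_R^\dagger a_L-a_L^\dagger a_R$ we find
\begin{equation}
\langle\vartheta|c^{\dagger2}d^2|\vartheta\rangle=-\tfrac12\bar n(\bar n+1)e^{-2i\vartheta}.
\label{pair}
\end{equation}
This operator changes $X$ by two, so the QND measurement multiplies its mean by $e^{-1/(2\sigma^2)}$. The mean of $y$ does not depend on $\phi$. At $\vartheta=\pi/4$ the slope is therefore
\begin{equation}
\chi\equiv\partial_\phi\langle D\rangle=\tfrac14\kappa M\bar n(\bar n+1)e^{-1/(2\sigma^2)} .
\label{slope}
\end{equation}
The slope grows as $M\bar n^2$, while the lossless noise in Eq.~(\ref{noise}) is independent of $M$ and $\bar n$.

The signal remains useful at a finite offset $\epsilon=\phi-2\pi\nu$. To show this, we take all loss to follow the hold and model the QND measurement by a pointer with a real Gaussian wave function. Its position $q$ has variance $\sigma^2$, its momentum $p$ has variance $1/(4\sigma^2)$, and the coupling is $e^{-ipX}$. In the Heisenberg picture, the final value of $X$ minus $y$ is $e^{ipX}Ye^{-ipX}-q$, where $Y=\sum_jY_j$ and $Y_j=e^{i\epsilon G}X_je^{-i\epsilon G}-X_j$. The cross term in its square has zero mean because the wave function is real. At fixed $p$ the atoms are in the product state $|\pi/4-p\rangle$. Adding the counting noise gives
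\begin{align}
\langle(D-\chi\epsilon)^2\rangle\le{}&\sigma^2+\frac M2v+\frac M2\|Y_j\|^2\nonumber\\
&+\overline{\left(\tfrac12M\langle Y_j\rangle_{\pi/4-p}-\chi\epsilon\right)^2},
\label{mse0}
\end{align}
where the bar is an average over $p$.

Each double well is a spin of length $\bar n$, with $S_x=X_j$, $S_z=(a_L^\dagger a_L-a_R^\dagger a_R)/2$, and $G_j=S_z^2+\bar n(\bar n-1)$. The hold maps $S_+$ to $S_+e^{i\epsilon(2S_z+1)}$, so that
\begin{equation}
\|\partial_\epsilon^rY_j\|\le(\bar n+\tfrac12)(2\bar n-1)^r\le\tfrac12(2\bar n)^{r+1}
\end{equation}
for $r\ge1$. Complex conjugation in the site basis, combined with $a_R\to-a_R$, preserves $|\vartheta\rangle$ up to a sign and reverses both $X_j$ and $\epsilon$. Hence $\langle Y_j\rangle$ is odd in $\epsilon$. It differs from its linear term, $\frac12\bar n(\bar n+1)\epsilon\cos2p$, by at most $\frac43\bar n^4|\epsilon|^3$. Performing the Gaussian average in Eq.~(\ref{mse0}), we find
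\begin{align}
\langle(D/\chi-\epsilon)^2\rangle^{1/2}\le{}&\frac{\sqrt{\sigma^2+Mv/2}}{\chi}+\sqrt2\,|\epsilon|\sinh\frac1{2\sigma^2}\nonumber\\
&+|\epsilon|e^{1/(2\sigma^2)}\left(\frac6{\sqrt M}+3\bar n^2\epsilon^2\right).
\label{mse}
\end{align}
This bound applies to a single shot. For $\sigma\ge2$, $M\gg1$, and $|\epsilon|\ll1/\bar n$, the extra error is a small fraction of the offset, which allows the hold time to be steered toward the revival.

\section{Interaction-based metrology}

Error propagation with Eqs.~(\ref{noise}) and (\ref{slope}) gives, for $\kappa>0$,
\begin{equation}
\delta\phi\le\frac{4e^{1/(2\sigma^2)}}{\kappa M\bar n(\bar n+1)}\sqrt{\sigma^2+\frac{Mv}2}\,.
\label{prec}
\end{equation}
Without loss, the best resolution is $\sigma=1$. At the first revival,
\begin{equation}
\frac{\delta U}{U}=\frac{2\sqrt e}{\pi M\bar n(\bar n+1)}\,,
\label{ideal}
\end{equation}
which has the $\bar n^{-2}$ scaling sought in Ref.~\cite{TJ} together with Heisenberg scaling in $M$. For $\sigma=1$ and $\eta\le1/4$, we have $\kappa\ge1/2$ and $x\le4\eta/3$. Equations~(\ref{v}) and (\ref{prec}) then show that the right side of Eq.~(\ref{main}) is attained.

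We now show that it cannot be improved. Consider an arbitrary probe state, followed by the hold and an arbitrary measurement. Loss may occur before, during, or after the hold, but precedes the measurement. Noninteracting reference systems are allowed, while control during the hold is not. The error-propagation uncertainty, like that of any locally unbiased estimator, obeys $\delta\phi\ge F^{-1/2}$, where $F$ is the quantum Fisher information \cite{Braunstein}. It does not increase when a subsystem is discarded, and for a pure state $e^{-i\phi A}|\Psi\rangle$ it equals $4\,{\rm Var}A$. We may take the probe to be pure. All operators below conserve atom number, so each number sector can be treated separately.

In first quantization, $G=\sum_{\alpha<\beta}g_{\alpha\beta}$, where $g=\sum_i|ii\rangle\langle ii|$ projects two atoms onto a common site. We purify the loss by giving each atom an independent label that records when, if ever, it is lost. Let $u_\alpha=1$ if atom $\alpha$ is present at a given instant of the hold, and $\ell_\alpha=1$ if it is lost at any time. Both are zero otherwise. The purified state is $e^{-i\phi\bar G}|\Psi\rangle$, where $\bar G$ is the time average of $\sum_{\alpha<\beta}g_{\alpha\beta}u_\alpha u_\beta$.

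If $h$ acts only on the lost atoms, applying $e^{i\phi h}$ leaves the observed state unchanged. We take $h$ to be the time average of $(\tau_1/\eta)^2\sum_{\alpha<\beta}g_{\alpha\beta}\ell_\alpha\ell_\beta$, which commutes with $\bar G$. Then
\begin{equation}
F\le4\|(\bar G-h)\Psi\|^2 .
\label{purif}
\end{equation}
At each instant, the pair $\alpha\beta$ enters with the weight $w_{\alpha\beta}=u_\alpha u_\beta-(\tau_1/\eta)^2\ell_\alpha\ell_\beta$. These weights have zero mean and are independent for disjoint pairs. With $\omega=\langle u_\alpha\ell_\alpha\rangle=\tau_1-\tau$, their remaining moments are
\begin{align}
\langle w_{12}^2\rangle&=\frac{\tau_1^2}{\eta^2}(\eta^2+\tau_1^2-2\omega^2)\le\frac{\tau_1^2}{\eta^2},\\
\langle w_{12}w_{13}\rangle&=\frac{\tau_1^3}{\eta}(1-\omega)\le\frac{\tau_1^2}{\eta},
\end{align}
where we used $\eta=1-\tau_1+\omega$ and $0\le\omega\le\tau_1$. Now $g^2=g$, and the sum of $g_{\alpha\beta}g_{\alpha\gamma}$ over ordered triples of distinct atoms is $G_3=\sum_ia_i^{\dagger3}a_i^3$. The triangle inequality for the time average gives
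\begin{equation}
F\le4\bar\tau^2\left(\frac{\langle G\rangle}{\eta^2}+\frac{\langle G_3\rangle}{\eta}\right),
\label{bound}
\end{equation}
with expectation values taken in the probe before any loss. This holds for every $U$.

Suppose that the probe has $M\bar n$ atoms and, like ours, at most $2\bar n$ on any site. Then $0\le\bar G\le G\le M\bar n^2$ and $G_3\le4M\bar n^3$, so that
\begin{equation}
F\le\min\left\{M^2\bar n^4,\ \frac{4\bar\tau^2M\bar n^2}{\eta^2}(1+4\bar n\eta)\right\}.
\label{class}
\end{equation}
This completes the proof of Eq.~(\ref{main}). In particular, Heisenberg scaling persists while the mean number of lost atoms, $N\eta$, is at most of order $\sqrt M$. Without loss we also have $G\ge M\bar n(\bar n-1)/2$, so the range of $G$ is at most $M\bar n^2/2$ and $\delta\phi\ge2/(M\bar n^2)$. Equation~(\ref{ideal}) is within a factor $2\sqrt e\approx3.3$ of this limit.

At unit filling the agreement becomes exact. Take any probe with two atoms in each double well, and let all loss follow the hold. We subtract the constant $M/4$ from $G$ and choose $h=\sum_j(G_j-\frac12)L_j/\eta^2$, where $L_j=1$ if both atoms of double well $j$ are lost and $L_j=0$ otherwise. The $L_j$ are independent with mean $\eta^2$, and $(G_j-\frac12)^2=\frac14$. Equation~(\ref{purif}) yields
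\begin{equation}
\delta\phi^2\ge\frac{2\eta^2}{M(1-\eta^2)} .
\end{equation}
For every fixed $0<\eta<1$, Eq.~(\ref{prec}) with $\sigma^2=\sqrt M$ attains this value up to a factor $1+O(M^{-1/2})$.

We next compare with condensate probes, operated at a revival with loss $\eta\le1/2$ after the hold. Suppose that all atoms occupy the range of a single-particle projector $P$, and let $P_{\max}=\max_iP_{ii}$. For $R$ Bloch waves $P_{\max}=R/M$. The state within these orbitals is arbitrary. We set $g'=(P\otimes P)g(P\otimes P)$ and $h=\sum_{\alpha<\beta}g'_{\alpha\beta}\ell_\alpha\ell_\beta/\eta^2$. At a revival, Eq.~(\ref{purif}) holds whether or not $h$ commutes with $G$. Disjoint pairs again drop out, leaving
\begin{align}
\frac F4\le{}&\langle G\rangle+\left(\frac1{\eta^2}-2\right)\sum_{\alpha<\beta}\langle g'^{\,2}_{\alpha\beta}\rangle\nonumber\\
&+\langle G_3\rangle+\left(\frac1\eta-2\right)\sum_{\alpha,\beta,\gamma}\langle g'_{\alpha\beta}g'_{\alpha\gamma}\rangle ,
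\end{align}
where the last sum is over distinct atoms.

For a normalized two-atom state $\psi$ in the range of $P\otimes P$, the Cauchy-Schwarz inequality gives $|\psi(i,i)|^2\le P_{ii}\sum_{i'}|\psi(i,i')|^2$. Thus $\|g'\|\le P_{\max}$, and the first sum is at most $P_{\max}\langle G\rangle$. With $B_i=a_i^\dagger a_i^2$, the second sum equals
\begin{equation}
\sum_{i,i'}P_{ii'}\langle B_i^\dagger B_{i'}\rangle-\sum_iP_{ii}\langle a_i^{\dagger2}a_i^2\rangle .
\end{equation}
Because $0\le P\le1$, this is at most $\sum_i\langle B_i^\dagger B_i\rangle=\langle G_3+2G\rangle$. We conclude that
\begin{equation}
F\le\frac{4P_{\max}\langle G\rangle}{\eta^2}+\frac{4\langle G_3+2G\rangle}{\eta}.
\label{cond}
\end{equation}
For $R\lesssim N\eta$ Bloch waves, with $\langle G\rangle=O(M\bar n^2)$ and $\langle G_3\rangle=O(M\bar n^3)$, this gives $F=O(M\bar n^3/\eta)$. Our interferometer has $\delta\phi^{-2}\asymp M\bar n^2/\eta^2$ in the range $M^{-1/2}\lesssim\bar n\eta\ll1$. Its variance is therefore smaller than that of every such condensate probe by a factor of order $\bar n\eta$, whatever squeezing or detection the latter uses.

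The same results settle the scaling of a null measurement at $U=0$, as used to locate the zero of a scattering length. Let atoms be lost at rate $\gamma$ during the hold, with no other loss, and let independent runs fill a total hold time $T\gg t$. Then $\delta U=\hbar\,\delta\phi/\sqrt{tT}$, with $\bar\tau=\eta/(\gamma t)$ and $\eta\le\gamma t$. For every $t$, Eq.~(\ref{class}) implies
\begin{align}
tF&\le\min\left\{tM^2\bar n^4,\ \frac{4M\bar n^2}{\gamma^2t}+\frac{16M\bar n^3}{\gamma}\right\}\nonumber\\
&\le\frac{2M^{3/2}\bar n^3}{\gamma}\left(1+\frac8{\sqrt M}\right).
\end{align}
For our interferometer we choose $\sigma^2=2$ and $\gamma t=\sqrt2/(\bar n\sqrt M)$. Up to corrections of order $M^{-1/2}$, we then have $\kappa=1$ and $Mv/2\le2$. Equation~(\ref{prec}) gives $\delta U^2\le32\sqrt{2e}\,\hbar^2\gamma/(TM^{3/2}\bar n^3)$. The optimal uncertainty is thus
\begin{equation}
\delta U=C\hbar\sqrt{\gamma/T}\,M^{-3/4}\bar n^{-3/2},
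\end{equation}
with $0.7<C<8.7$ for large $M$. By contrast, an ordinary frequency under the same loss is restricted to $M^{-1/2}$ scaling \cite{DCS}. Exponents between the standard and Heisenberg values were known for qubits under non-Markovian or transverse noise \cite{Chin,Chaves}. Here the noise is Markovian atom loss.

A three-body term $U_3G_3/6$ is easily included when loss follows the hold. Since $\binom{\bar n+S_z}3+\binom{\bar n-S_z}3=(\bar n-1)S_z^2+{\rm const}$, it only replaces $U$ by $U+(\bar n-1)U_3$ and leaves the revivals intact. Without loss, and neglecting higher-body terms, runs at fillings $\bar n$ and $2\bar n$ determine $U_3$ with scaling $M^{-1}\bar n^{-3}$. Reference~\cite{Mahmud} obtained $M^{-1/2}\bar n^{-5/2}$.

As an example, take $N=2\times10^5$, $\bar n=2$, and one revival period. The lossless quadrature formula of Ref.~\cite{TJ} gives $\delta U/U=1.8\times10^{-4}$, and Eq.~(\ref{ideal}) gives $1.7\times10^{-6}$. With $1\%$ detection loss, Eq.~(\ref{prec}) gives $7\times10^{-6}$ for $\sigma=2.5$ and $3\times10^{-5}$ for $\sigma=30$. These values omit technical noise, and site-resolved counting on this scale would be demanding.

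\section{Conclusions}

A Mott insulator and one collective measurement suffice to determine the on-site interaction strength with the optimal scaling $M^{-1}\bar n^{-2}$. Because interactions transfer atoms in pairs while loss removes them singly, the precision degrades much more slowly with loss than that of a condensate interferometer, and at the slowest rate allowed without active correction. Several questions remain. What is the optimal constant in Eq.~(\ref{main}) for $\bar n>1$? Can vacancies in the initial state, or loss during a hold with $U\ne0$, be tolerated to the same degree? Can states with occupations divisible by three protect a three-body measurement against two losses per double well? The linear dependence on $\eta$ could already be tested at unit filling, by analyzing one set of images with and without the parity term in Eq.~(\ref{f}).

\end{document}
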